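# Non-standard Charged Current Interactions: beta decays versus the LHC beyond the contact limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

LHC limits on the non-standard couplings of beta decay usually assume either mediators too heavy to be produced or a specific model. We derive a bound that needs neither assumption. Analyticity and unitarity limit the low-energy couplings by a weighted geometric mean of the event counts in $pp\to e+MET+X$. The bound allows any number of color-singlet and leptoquark mediators of spin zero or one, including continua, with arbitrary cancellations among them. For color singlets we also solve the associated extremal problem exactly. With published ATLAS data and color singlets above 1.25 TeV, we find $|\tilde\epsilon_R|<2.4\times10^{-3}$, $|\epsilon_{S,P}|,|\tilde\epsilon_{S,P}|<6.9\times10^{-3}$ and $|\epsilon_T|,|\tilde\epsilon_T|<1.5\times10^{-3}$ at 90% C.L. For the right-handed neutrino couplings $\tilde\epsilon_{R,S,T}$, the LHC stays ahead of beta decays with singlets as light as 0.5 TeV and leptoquarks as light as 2 TeV.

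## 1 Introduction

Beta decays and the process $pp\to e+MET+X$ probe the same charged current (CC) transition at energies six orders of magnitude apart. Building on Ref. [1], Cirigliano, González-Alonso and Graesser [2] compared the two in an effective field theory (EFT). They found that the LHC gives the better limits on the vector, scalar and tensor contact interactions of right-handed neutrinos. Both sides of the comparison have since been updated [3–6]. It requires mediators heavier than the energies probed, and Ref. [2] left open what survives when they are not.

This question has been approached in three ways. One can analyze specific mediators [1,6,7], but this does not exclude cancellations between several exchanges, such as a leptoquark and a very broad resonance [8,9]. One can discard the events, or the signal, above a cutoff [10]. Or one can assign priors to the higher-dimensional operators [11]. The last two methods give up the data above the new physics threshold, and they need an assumption on the convergence of the EFT below it.

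Here we show that the data above threshold do constrain the low-energy couplings, with no expansion in energy. The new physics amplitude is analytic. It is small where the LHC has measured it, and it is limited by unitarity elsewhere. Together these facts bound its value at zero momentum.

The mathematical tools are classical and go back to Jensen and Szegő [12]. Their use for hadronic form factors is due to Meiman and Okubo [13], and our treatment of phases follows Caprini [14]. Analyticity and unitarity have also been used to obtain sum rules and purely theoretical limits for four-fermion operators [15,16]. We know of no earlier work that uses them to turn collider event counts into an upper bound on these operators, uniformly in the mediator spectrum.

Section 2 defines the class of amplitudes, and Section 3 recalls the low-energy limits. In Section 4 we derive the bound, examine its optimality and evaluate it. Section 5 contains our conclusions.

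## 2 Amplitude Analysis of Charged Current Processes

### 2.1 Low-scale effective couplings

We consider the seven contact interactions of Ref. [2] that do not interfere with the Standard Model (SM) at high energy. With $v=(2\sqrt2G_F)^{-1/2}=174$ GeV, they are

$$
\begin{aligned}
\mathcal L=-\frac{V_{ud}}{v^2}\Big[&\tilde\epsilon_R\,\bar e\gamma_\mu P_R\nu\;\bar u\gamma^\mu P_Rd+\frac{\epsilon_S-\epsilon_P}{2}\,\bar eP_L\nu\;\bar uP_Rd\\
&+\frac{\epsilon_S+\epsilon_P}{2}\,\bar eP_L\nu\;\bar uP_Ld+\epsilon_T\,\bar e\sigma_{\mu\nu}P_L\nu\;\bar u\sigma^{\mu\nu}P_Ld+\dots\Big]+{\rm h.c.}
\end{aligned}\tag{2.1}
$$

The dots repeat the last three terms with $P_L\leftrightarrow P_R$ and $(\epsilon_S,\epsilon_P,\epsilon_T)\to(\tilde\epsilon_S,-\tilde\epsilon_P,\tilde\epsilon_T)$.

Let $s,t,u$ be the partonic invariants of $d\bar u\to e\bar\nu$. With $c=\cos\theta$ we have $t=-s(1-c)/2$ and $u=-s(1+c)/2$. We write the helicity amplitudes at any energy as

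$$
\mathcal M_h=\frac{V_{ud}}{v^2}\,s\,f_h(s,c).\tag{2.2}
$$

Up to phase conventions, their low-energy limits are

$$
f_R(0,c)=\tilde\epsilon_R(1+c),\qquad f_S(0,c)=\frac{\epsilon_S-\epsilon_P}{2},\qquad f_T(0,c)=\frac{\epsilon_S+\epsilon_P}{2}\pm4c\,\epsilon_T.\tag{2.3}
$$

The sign in $f_T$ will play no role. Two further amplitudes contain $\tilde\epsilon_{S,P,T}$, and every collider bound on $\epsilon_{S,P,T}$ below applies to them too. We assume CP conservation and work at leading order in QCD. We neglect $W$ exchange with two anomalous vertices, which is of order $\epsilon_R\tilde\epsilon_L$.

### 2.2 Mediators and unitarity

The operators (2.1) are generated by color singlets in the $s$ channel and by leptoquarks in the $t$ and $u$ channels. We allow any number of singlets of spin $J\le1$, including antisymmetric tensor fields. We also allow any number of scalar and vector leptoquarks with non-derivative couplings [17]. Their propagators may be fully dressed and may mix.

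Grouping the exchanges by channel and spin gives

$$
\mathcal M_h=16\pi\sum_\alpha d_\alpha(c)\,\mathcal A_\alpha(X_\alpha),\qquad X_\alpha\in\{s,t,u\}.\tag{2.4}
$$

Here $\mathcal A_\alpha$ is the partial wave of the exchange in its own channel. The coefficient $d_\alpha$ is the product of $2J+1$, a Wigner function and a color factor, which is $1/\sqrt3$ for singlets and 1 for triplets. For massless fermions the Wigner functions are ratios of invariants. For example, a vector in the $t$ channel contributes $u/t$ to $\mathcal M_R$ and $s/t$ to $\mathcal M_S$. Hence $d_\alpha$ depends only on $c$, as listed in Table 1.

| $h$ | $s$ channel, $J=0$ | $s$ channel, $J=1$ | $t$ channel | $u$ channel |
|---|---|---|---|---|
| $R$ | – | $\sqrt3(1+c)/2$ | $3(1+c)/(1-c)$ | $1$ |
| $S$ | $1/\sqrt3$ | $\sqrt3\,c$ | $6/(1-c)$ | $6/(1+c)$ |
| $T$ | $1/\sqrt3$ | $\sqrt3\,c$ | $1$ | $1$ |

*Table 1: The coefficients $d_\alpha(c)$, up to signs. In the last two columns, the entries equal to 1 correspond to scalar leptoquarks and the others to vectors.*

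We describe the spectrum by two thresholds only, $M$ for singlets and $M_c$ for leptoquarks. Each $\mathcal A_\alpha$ is taken to be analytic and polynomially bounded in the plane cut along $[M^2,\infty)$ or $[M_c^2,\infty)$, respectively. It is real below the cut and vanishes at the origin. This neglects the absorptive part below threshold due to decays into light particles, which we restore in Section 4.2.

Each exchange obeys its own unitarity bound. Let $D=(M_0^2-X-\Pi)^{-1}$ be its propagator matrix. Let $g_1,g_2$ be the vectors of couplings to the two fermion pairs, normalized so that $\mathcal T_{ij}=g_i^\dagger Dg_j$ is the partial-wave matrix. A total width is at least the sum of two partial widths, which in matrix form reads ${\rm Im}\,\Pi\ge g_1g_1^\dagger+g_2g_2^\dagger$.

Since ${\rm Im}\,D=D^\dagger({\rm Im}\,\Pi)D$, we have ${\rm Im}\,\mathcal T\ge\mathcal T^\dagger\mathcal T$. The matrix $1+2i\mathcal T$ therefore has norm at most one, and $|\mathcal A_\alpha|=|\mathcal T_{21}|\le1/2$ on the cut. By the Phragmén–Lindelöf principle, a polynomially bounded function obeys the same bound in the whole cut plane. Thus

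$$
|s\,f_h(s,c)|\le u_h(c)\equiv\frac{8\pi v^2}{V_{ud}}\sum_\alpha|d_\alpha(c)|,\qquad \frac{8\pi v^2}{V_{ud}}=0.782\ {\rm TeV}^2.\tag{2.5}
$$

### 2.3 Analyticity at fixed angle

At fixed $c$ we use the squared transverse mass $w=m_T^2=s(1-c^2)$ as a complex variable. Then $t=-w/[2(1+c)]$ and $u=-w/[2(1-c)]$. The singlet cut is $w\ge(1-c^2)M^2$, and the leptoquark cuts are $w\le-2(1\pm c)M_c^2$.

Fix $c_0<1$. For all $|c|\le c_0$, the function $f_h$ is analytic in

$$
\mathcal D=\mathbb C\setminus\big((-\infty,-b^2]\cup[a^2,\infty)\big),\qquad a^2=(1-c_0^2)M^2,\qquad b^2=2(1-c_0)M_c^2.\tag{2.6}
$$

It is real on $(-b^2,a^2)$ and obeys (2.5) throughout $\mathcal D$. Without leptoquarks we set $b=\infty$. The derivation in Section 4.1 uses only these three properties, so it covers any other amplitude that has them.

## 3 Low energy bounds

Beta decays measure $f_h$ at zero momentum, so their limits do not depend on the thresholds considered here. The couplings $\epsilon_{S,T}$ interfere with the SM and are probed at the $10^{-3}$ level [3,4]. Pion decay limits $\epsilon_P$ and $\tilde\epsilon_P$ to a few times $10^{-4}$ [2].

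The other three couplings enter quadratically, and their 90% C.L. limits are much weaker:

$$
|\tilde\epsilon_R|<0.06,\qquad|\tilde\epsilon_S|<0.063,\qquad|\tilde\epsilon_T|<0.024.\tag{3.1}
$$

The first is from Ref. [2] and the others from Refs. [3,5]. Loop contributions to pion decay and to neutrino masses give stronger limits on $\tilde\epsilon_{S,T}$, but only in the absence of cancellations [2,5]. All couplings are quoted at 2 GeV in the $\overline{\rm MS}$ scheme.

## 4 Collider bounds

### 4.1 The $pp\to e+MET+X$ channel

Let $E=\sqrt s$. The signal events are distributed as $dn=\rho(E)\sum_h|f_h|^2\,dE\,dc$. The function $\rho$ contains the parton luminosity, the integrated luminosity and the efficiency, and is independent of the model.

Take transverse mass bins $[m_k,m_{k+1}]$ that partition an interval $[a,\overline m]$. Helicity $h$ and angle $c$ contribute to bin $k$ the density

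$$
\nu_{kh}(c)=\int_{m_k}^{m_{k+1}}dm\;r(m,c)\,|f_h|^2,\qquad r(m,c)=\frac{\rho(m/\sin\theta)}{\sin\theta}.\tag{4.1}
$$

Different helicities and angles add incoherently. An upper limit $N_k>0$ on the signal in bin $k$ therefore implies, for any set $H$ of helicities,

$$
\sum_{h\in H}\int_{-c_0}^{c_0}dc\;\nu_{kh}(c)\le N_k.\tag{4.2}
$$

We define $\ell=ab/\sqrt{a^2+b^2}$ and

$$
\psi(m)=\arcsin\Big(\ell\sqrt{m^{-2}+b^{-2}}\Big),\qquad
\omega(m)=-\frac2\pi\frac{d\psi}{dm}=\frac{2ab}{\pi m\sqrt{(m^2-a^2)(m^2+b^2)}}.\tag{4.3}
$$

The weights of the bins and of the unmeasured region are

$$
p_k=\frac2\pi\big[\psi(m_k)-\psi(m_{k+1})\big],\qquad p=\sum_kp_k,\qquad q=1-p.\tag{4.4}
$$

**Main result.** Every amplitude with the properties of Section 2.3 that satisfies (4.2) obeys

$$
\boxed{\;Q_H\equiv\sum_{h\in H}\int_{-c_0}^{c_0}dc\,|f_h(0,c)|^2\;\le\;C^2\,U_H^{2q}\;}\tag{4.5}
$$

where

$$
U_H^2=\sum_{h\in H}\int_{-c_0}^{c_0}dc\,(1-c^2)^2u_h(c)^2,\tag{4.6}
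$$

$$
\ln C^2=\sum_kp_k\ln\frac{N_k}{p_k}-2\ln(4\ell^2)+\max_{|c|\le c_0}\int_a^{\overline m}dm\;\omega(m)\ln\frac{m^4\omega(m)}{r(m,c)}.\tag{4.7}
$$

The left side of (4.5) contains only the beta decay couplings. The right side contains no mediator mass or coupling other than the two thresholds.

**Derivation.** The relation

$$
\frac1w=\frac{(1+z)^2}{4\ell^2z}-\frac1{b^2}\tag{4.8}
$$

maps the unit disk conformally onto $\mathcal D$, with $w\simeq4\ell^2z$ near the origin. On the boundary, $z=-e^{2i\psi}$ and $1/w=\sin^2\psi/\ell^2-1/b^2$. As $\psi$ runs over $(0,\pi/2)$, the point $w$ covers both cuts once, and $-\psi$ gives their opposite sides. On the right cut $w=m^2$ and $\psi=\psi(m)$. We write $\langle\cdot\rangle=(2/\pi)\int_0^{\pi/2}d\psi\,(\cdot)$.

For a bounded analytic function $g$ on the disk, $\ln|g(0)|$ is at most the mean of $\ln|g|$ over the boundary [12]. The function $f_h$ is bounded because it is regular at the origin and obeys (2.5). By Schwarz reflection, its modulus is the same on the two sides of each cut. Hence $\ln|f_h(0,c)|^2\le\langle\ln|f_h|^2\rangle$.

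The rational function $w/z$ has no zeros or poles in the open disk, so Jensen's formula gives $\langle\ln|w|\rangle=\ln(4\ell^2)$. Therefore

$$
\ln|f_h(0,c)|^2\le\big\langle\ln|wf_h|^2\big\rangle-2\ln(4\ell^2).\tag{4.9}
$$

We now split the average. The left cut and the region $m>\overline m$ have total weight $q$. By (2.5), they contribute at most $q\ln[(1-c^2)^2u_h^2]$. In bin $k$ the measure $\omega\,dm/p_k$ has unit mass, so concavity of the logarithm gives

$$
\begin{aligned}
\int_kdm\,\omega\ln\big(m^4|f_h|^2\big)&=\int_kdm\,\omega\ln\frac{r|f_h|^2}{\omega}+\int_kdm\,\omega\ln\frac{m^4\omega}{r}\\
&\le p_k\ln\frac{\nu_{kh}(c)}{p_k}+\int_kdm\,\omega\ln\frac{m^4\omega}{r}.
\end{aligned}\tag{4.10}
$$

Adding these contributions and exponentiating, we obtain

$$
|f_h(0,c)|^2\le C^2\,\big[(1-c^2)^2u_h(c)^2\big]^q\,\prod_k\left(\frac{\nu_{kh}(c)}{N_k}\right)^{p_k}.\tag{4.11}
$$

Finally we sum over $h$ and integrate over $c$. Since $q+\sum_kp_k=1$, Hölder's inequality bounds the integral of the product by the product of the integrals, raised to the same powers. The first factor gives $U_H^{2q}$. Each of the others is at most one, by (4.2). This proves (4.5).

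### 4.2 Decays into light particles

A mediator that decays into light particles has an absorptive tail below threshold. In both usual descriptions of this tail, the effect is to replace $C$ by $Ce^\Delta$, where $\Delta$ is given below and is maximized over $h$ and $c$.

**Breit–Wigner sums.** Suppose that $f_h$ is a finite sum of poles at $X=M_j^2-iM_j\Gamma_j$ and obeys (2.5) on the cuts. Being rational, it takes the same value on both sides of each cut. Let $z_j$ be the images of the poles in the disk. Multiplication by $\prod_j(z-z_j)/(1-\bar z_jz)$ removes them and leaves the boundary modulus unchanged. The derivation then gives $\Delta=-\sum_j\ln|z_j|$.

The quantity $-\ln|z|$ is the Green function of $\mathcal D$, which can only grow when one cut is removed. Keeping only the cut of the channel in question, each singlet contributes at most

$$
\frac{\Gamma_j}{M_j}\,\frac{M}{\sqrt{M_j^2-M^2}}\tag{4.12}
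$$

to first order in its width. The same holds for leptoquarks with $M\to M_c$. The residues do not enter. A state with $\Gamma_j/M_j=3.5\%$ and $M_j\ge\sqrt2M$ weakens the limits by at most about 3.5%.

**A phase below threshold.** Suppose instead that $f_h$ is bounded and analytic in the upper half plane and obeys (2.5) there. Suppose that on $[-b^2,a^2]$ it equals $e^{i\delta(w)}$ times a real function, with $\delta$ Lipschitz and $\delta(0)=0$. Define

$$
\Omega(w)=\exp\left[\frac{\sigma(w)}{\pi}\int_{-b^2}^{a^2}\frac{dw'\,\delta(w')}{\sigma(w')(w'-w)}\right],\qquad\sigma(w)=\sqrt{(a^2-w)(b^2+w)}.\tag{4.13}
$$

This function has phase $\delta$ between the cuts and unit modulus on them. The ratio $f_h/\Omega$ thus extends to $\mathcal D$ by reflection, and the derivation applies to it. This gives $\Delta=\ln\Omega(0)$.

If $|\delta|\le\delta_0w/a^2$ for $w>0$ and $|\delta|\le\delta_0|w|/b^2$ for $w<0$, then

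$$
\Delta\le\frac{2\delta_0}{\pi}\left(\frac ba\arctan\frac ab+\frac ab\arctan\frac ba\right)\le\frac{4\delta_0}{\pi}.\tag{4.14}
$$

The numbers below are quoted for $\Delta=0$. For broad states one should either keep the factor $e^\Delta$ or place the threshold low enough that the phase beneath it is small.

### 4.3 The optimal bound for color singlets

With singlets only, $f_R=(1+c)F(s)$, where $F(0)=\tilde\epsilon_R$ and $|sF|\le\kappa=0.68\ {\rm TeV}^2$. Consider any finite set of bins with $m_T\ge M$, now including all angles. The constraints take the form

$$
\int_M^\infty dE\;W_k(E)\,|F(E^2)|^2\le N_k,\tag{4.15}
$$

with bounded weights $W_k\ge0$. Let $\omega_0=2M/(\pi E\sqrt{E^2-M^2})$. For multipliers $\lambda_k\ge0$ define

$$
y_\lambda=\min\left\{\frac{\kappa^2}{E^4},\frac{\omega_0}{\sum_k\lambda_kW_k}\right\},\qquad
\Phi(\lambda)=\int dE\,\omega_0\ln y_\lambda+\sum_k\lambda_k\Big(N_k-\int dE\,W_ky_\lambda\Big).\tag{4.16}
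$$

The largest coupling compatible with analyticity, $|sF|\le\kappa$ and (4.15) is exactly

$$
\max|\tilde\epsilon_R|^2=\exp\Big[\min_{\lambda\ge0}\Phi(\lambda)\Big].\tag{4.17}
$$

To see this, note that $y_\lambda$ maximizes $\omega_0\ln y-y\sum_k\lambda_kW_k$ at each energy over $0<y\le\kappa^2/E^4$. Every allowed $F$ therefore satisfies $\ln|F(0)|^2\le\int\omega_0\ln|F|^2\le\Phi(\lambda)$.

Conversely, $\Phi$ is convex and differentiable, with $\partial_k\Phi=N_k-\int W_ky_\lambda$. The trial function $y=\eta\kappa^2/E^4$ with small $\eta$ shows that $\Phi\to\infty$ as $|\lambda|\to\infty$, so a minimum exists. At the minimum, $\partial_k\Phi\ge0$ and $\lambda_k\partial_k\Phi=0$. Thus $|F|^2=y_\lambda$ satisfies (4.15), and $\Phi=\int\omega_0\ln y_\lambda$.

This modulus is realized on the cut by the outer function [12]

$$
F(s)=\exp\left[\frac{\sqrt{M^2-s}}{2\pi}\int_{M^2}^\infty\frac{ds'\,\ln y_\lambda(\sqrt{s'})}{\sqrt{s'-M^2}\,(s'-s)}\right],\tag{4.18}
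$$

which has $\ln F(0)^2=\int\omega_0\ln y_\lambda$. It is dominated in modulus by the outer function of $\kappa^2/E^4$, namely $\kappa/(M+\sqrt{M^2-s})^2$. Hence $|sF|\le\kappa$ everywhere, which proves (4.17). The same argument applies to a pure scalar or pure tensor exchange. We do not claim that the extremal amplitude comes from a simple Lagrangian.

An example shows that contact limits can fail even without leptoquarks. Consider

$$
F(s)=\tilde\epsilon_R\,\frac{4M^2}{\big(M+\sqrt{M^2-s}\big)^2},\tag{4.19}
$$

which describes a continuum with a spectral density of fixed sign. It obeys $|sF|\le4|\tilde\epsilon_R|M^2$. The SM amplitude has the same angular shape and $|sF_{\rm SM}|\ge M_W^2$ above the $W$ peak. Choosing $4\tilde\epsilon_RM^2=0.3M_W^2$, that is

$$
\tilde\epsilon_R=1.9\times10^{-3}\,\left(\frac{0.5\ {\rm TeV}}{M}\right)^2,\tag{4.20}
$$

keeps the signal below 9% of the SM rate in every high-$m_T$ bin.

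### 4.4 Bounds from 13 TeV data

We use the electron channel of the ATLAS search with 139 fb$^{-1}$ (Table 1 of Ref. [18]). All experimental inputs come from that paper, and we perform no event simulation.

**Event limits.** We take a 98% C.L. limit in each of five bins. All five then hold together at 90% C.L. or better, whatever their correlations. In the first four bins we use the Gaussian approximation

$$
N_k=\max(n-n_b,0)+2.05\sqrt{n_b+N_k+\delta n_b^2}.\tag{4.21}
$$

The last bin is empty and gives $N_k=\ln50$. The rounded values are in Table 2.

| $m_T$ (TeV) | 0.4–0.6 | 0.6–1 | 1–2 | 2–3 | $>3$ |
|---|---|---|---|---|---|
| $n$ | 35568 | 7358 | 818 | 17 | 0 |
| $n_b$ | $34800\pm1500$ | $7200\pm400$ | $830\pm80$ | $20.2\pm3.1$ | $1.3\pm0.5$ |
| $N_k$ | 3900 | 1000 | 180 | 14 | 4 |

*Table 2: Observed events and background [18], with the resulting signal limits.*

**Luminosity.** From here on masses are in TeV. We fix $\rho$ from the published yields of a sequential $W'$ of mass $M'$ and width $\Gamma'=0.035M'$. These include the efficiencies and omit interference with the $W$. The integral of $(1+c)^2$ over $m_T>xE$ is $g(x)=\frac83\sqrt{1-x^2}\,(1-x^2/4)$. In the narrow-width approximation, the yield above a cut $xM'$ is

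$$
\rho(M')\,\frac{M_W^4}{M'^4}\,\frac{\pi M'^2}{2\Gamma'}\,g(x).\tag{4.22}
$$

For $M'=2,3,4,5$ and $m_T>1,2,3,3$, respectively, the yields are 13333, 947, 86 and 13.6. They are reproduced by

$$
\rho(E)=\rho_0\sqrt E\,e^{-3E/2},\tag{4.23}
$$

with $\rho_0/10^8=3.7,\ 4.0,\ 3.9,\ 3.8$.

At lower energies we use the $M'=6$ sample, which acts as a contact interaction in the first two bins. There (4.23) predicts $(M_W/6)^4\rho_0$ times 0.198 and 0.264 events. The published yields, 2.35 and 3.28, give $\rho_0/10^8=3.7$ and $3.9$.

We adopt the smaller value $\rho_0=3.0\times10^8$. This allows for off-shell effects and heavier quark flavors in the samples, each of which we estimate at up to about 10%. We take the efficiency for central electrons to be no lower than the sample average.

**Evaluation.** We choose $c_0=3/5$ and $\overline m=4$, so that only the calibrated range $0.4\le E\le5$ is used. Then $a=0.8M$ and $b^2=0.8M_c^2$. Equation (2.3) gives

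$$
Q_R=1.344\,\tilde\epsilon_R^2,\qquad Q_{\{S,T\}}=0.6\,(\epsilon_S^2+\epsilon_P^2)+2.304\,\epsilon_T^2,\qquad Q_T\ge2.304\,\epsilon_T^2.\tag{4.24}
$$

From Table 1, $(U_R,U_{\{S,T\}},U_T)$ equals $(0.69,1.15,0.81)$ for singlets alone and $(4.7,11.3,2.3)$ with leptoquarks.

To evaluate (4.7) we use $\omega=4\ell^2/(\pi m^3\sin2\psi)$ and $\ell^2/m^2=\sin(\psi-\psi_\infty)\sin(\psi+\psi_\infty)$, where $\psi_\infty=\arctan(a/b)$. The integral is convex in $1/\sin\theta\in[1,5/4]$, so its maximum lies at an endpoint. With $\bar\psi=\pi q/2$, we find

$$
\begin{aligned}
\ln C^2={}&\sum_kp_k\ln\frac{N_k}{p_k}-2\ln(4\ell^2)+p\ln\frac{8\ell^2}{\pi\rho_0}+\frac{I_1}{2}-\frac{L(2\bar\psi)}{\pi}\\
&+\frac32\max\Big\{I_2,\ \frac54I_2-p\ln\frac54\Big\}.
\end{aligned}\tag{4.25}
$$

Here $L(x)=-\int_0^xdx'\ln(2\sin x')=x(1-\ln2x)+x^3/18+x^5/900+\dots$, and

$$
I_1=\int_a^4dm\,\omega\ln m=p\ln2\ell-\frac{L(\bar\psi-\psi_\infty)+L(\bar\psi+\psi_\infty)}{\pi},\qquad I_2=\int_a^4dm\,\omega\,m.\tag{4.26}
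$$

The integral $I_2$ is elliptic in general and equals $(2a/\pi)\,{\rm arccosh}(4/a)$ for $b=\infty$. Table 3 lists the ingredients.

| $M$ | $M_c$ | $p_1$ | $p_2$ | $p_3$ | $p_4$ | $p_5$ | $q$ | $I_1$ | $I_2$ | $10^3C$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 1.25 | – | – | – | 0.667 | 0.117 | 0.055 | 0.161 | 0.310 | 1.314 | 2.93 |
| 0.75 | – | – | 0.590 | 0.216 | 0.066 | 0.032 | 0.096 | −0.046 | 0.987 | 4.68 |
| 0.5 | – | 0.535 | 0.203 | 0.134 | 0.043 | 0.021 | 0.064 | −0.375 | 0.762 | 8.31 |
| 1.25 | 5 | – | – | 0.641 | 0.103 | 0.044 | 0.212 | 0.276 | 1.203 | 3.96 |
| 0.5 | 2 | 0.519 | 0.186 | 0.106 | 0.026 | 0.010 | 0.154 | −0.398 | 0.618 | 14.4 |
| 0.5 | 1 | 0.476 | 0.155 | 0.074 | 0.015 | 0.005 | 0.275 | −0.383 | 0.488 | 31.5 |

*Table 3: Weights of the bins of Table 2 and the resulting constant $C$. The first three rows have no leptoquarks.*

Equations (4.5) and (4.24) now bound each coupling with the other six left free. We convert to 2 GeV with the ratios $\epsilon(1\,{\rm TeV})/\epsilon(2\,{\rm GeV})=0.56$ for $S,P$ and $1.21$ for $T$ [2]. The results are in Table 4.

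### 4.5 Discussion of LHC bounds

(i) Equations (4.5) and (4.17) are exact under the stated hypotheses. Table 4 is a leading-order evaluation that also relies on (4.21) and (4.23), and we estimate its uncertainty at about 20%. The limits scale as $\rho_0^{-p/2}$.

(ii) Unitarity enters only through the small power $q$. Multiplying $u_h$ by ten weakens every limit by less than a factor of two. Box diagrams and higher-spin exchanges are covered only if they have the properties of Section 2.3, which we have not established.

(iii) Subtracting $n_b$ assumes that new physics does not deplete the SM helicity amplitude. This assumption can be dropped by treating every observed event as potential signal, which gives $N_k=(35960,7540,880,28,4)$. The limits then weaken by factors between 1.7 and 2.5. All three singlet rows remain stronger than (3.1).

(iv) Our limits are weaker than contact limits from the same data, and for low thresholds they must be. With our inputs, the 2–3 TeV bin gives the contact limit $|\tilde\epsilon_R|<0.9\times10^{-3}$. At $M=0.5$ TeV, the example (4.20) exceeds it by a factor of two, yet it passes all five bins because $N_k/n_b>0.11$. The same example shows that these inputs cannot improve the corresponding entry of Table 4 by more than a factor of about four. It also shows that a lower bound on $M$ is indispensable.

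## 5 Conclusions

We have bounded the non-standard CC couplings with LHC data without assuming that the mediators are out of reach. Table 4 compares the results with the EFT limits of Ref. [2] and with beta decays. Each row holds for all spectra above the stated thresholds.

| Hypothesis | $\lvert\tilde\epsilon_R\rvert$ | $\lvert\tilde\epsilon_S\rvert$ | $\lvert\tilde\epsilon_T\rvert$ |
|---|---|---|---|
| Singlets above 1.25 TeV | 0.24 | 0.69 | 0.15 |
| Singlets above 0.75 TeV | 0.39 | 1.1 | 0.25 |
| Singlets above 0.5 TeV | 0.70 | 1.9 | 0.45 |
| Singlets above 1.25 TeV, leptoquarks above 5 TeV | 0.48 | 1.5 | 0.26 |
| Singlets above 0.5 TeV, leptoquarks above 2 TeV | 1.6 | 4.8 | 0.89 |
| Singlets above 0.5 TeV, leptoquarks above 1 TeV | 4.2 | 14 | 2.2 |
| Contact limit, $e\nu$ channel at 7 TeV [2] | 0.49 | 1.3 | 0.29 |
| Beta decays, Eq. (3.1) | 6 | 6.3 | 2.4 |

*Table 4: Bounds at 90% C.L., in units of $10^{-2}$. The LHC entries for $\tilde\epsilon_S$ also apply to $\epsilon_S$, $\epsilon_P$ and $\tilde\epsilon_P$. Those for $\tilde\epsilon_T$ also apply to $\epsilon_T$.*

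- For color singlets above 0.75 TeV, all seven limits are at least as strong as the $e\nu$ limits of Ref. [2], and they no longer need the EFT. Above 1.25 TeV they are about twice as strong.
- For $\tilde\epsilon_{R,S,T}$ and singlets above 0.5 TeV, the LHC improves on beta decays by factors of three to nine, however the mediators are tuned.
- Cancellations between singlets and leptoquarks can hide only a bounded coupling. The LHC keeps its lead on $\tilde\epsilon_{R,S,T}$ for leptoquarks above 2 TeV. At 1 TeV our limits are comparable to beta decays for $\tilde\epsilon_{R,T}$ and weaker for $\tilde\epsilon_S$.
- For $\epsilon_{S,T}$ and the pseudoscalar couplings, the low-energy limits are stronger than those derived here.

The main result applies to any binning, so more precise transverse mass spectra can be inserted directly into (4.7).
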